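# The Schatten norm compression inequality for 2×2 block matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replace each block of a 2×2 block matrix by its Schatten $p$-norm. We prove that this never increases the Schatten $p$-norm when $1\le p\le 2$, and never decreases it when $p\ge2$. This settles a conjecture of King and Koldan, which is also the 2×2 case of Audenaert's norm compression conjecture. As a consequence, maximal output $p$-norms are multiplicative for a positive trace-preserving qubit map tensored with any completely positive map, for all $p\ge2$.

## 1. Introduction

Write $\|X\|_p=(\operatorname{Tr}|X|^p)^{1/p}$. For a complex block matrix $T$, define its *norm compression* $t$ by
$$
T=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad
t=\begin{pmatrix}a&b\\ c&d\end{pmatrix}
=\begin{pmatrix}\|A\|_p&\|B\|_p\\ \|C\|_p&\|D\|_p\end{pmatrix}.
$$

**Theorem 1.** *For arbitrary blocks of compatible sizes,*
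$$
\|T\|_p\ge\|t\|_p\quad(1\le p\le2),\qquad\qquad \|T\|_p\le\|t\|_p\quad(2\le p\le\infty).
$$

Equality holds when all four blocks are nonnegative multiples of one matrix, so the bound is optimal for every $a,b,c,d$. By finite-rank approximation, the theorem extends to Schatten class operators.

### Previous results

The question was raised by King and Nathanson [10], and Theorem 1 was conjectured in exactly this form by King and Koldan [9]. Audenaert [1] extended the conjecture to $2\times N$ partitions, and it appears in the problem list [2]. The following cases were known.

- **$A=D$ and $B=C$.** This is Hanner's inequality for Schatten classes. Ball, Carlen and Lieb [3] proved it for $p\le4/3$ and $p\ge4$. Heinävaara [7] proved it for all $p$.
- **$T$ positive semidefinite**, by King [8].
- **Diagonal blocks**, by King and Nathanson [10].
- **Arbitrary blocks with $p\ge4$**, by Nathanson; see [9]. Audenaert [1] proved this for $2\times N$ partitions, together with further special cases such as rank-one blocks.
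- **One block zero and $p\ge2$**, by Fang [6] in 2026, extending an entropy inequality of Tang, Zhu, Bai and Wang [11].

To our knowledge, the inequality for arbitrary blocks was open for $1<p<2$ and $2<p<4$. Theorem 1 settles both ranges, and its proof uses none of the results above. We do not settle Audenaert's conjecture for $N\ge3$.

For a linear map $\Psi$, let $\nu_p(\Psi)$ be the maximum of $\|\Psi(\rho)\|_p$ over density matrices $\rho$.

**Corollary 2.** *Let $\Psi$ be a positive trace-preserving map on $2\times2$ matrices, and let $\Omega$ be a completely positive map between matrix algebras. Then $\nu_p(\Psi\otimes\Omega)=\nu_p(\Psi)\nu_p(\Omega)$ for all $p\ge2$.*

King and Koldan [9] proved this for $p=2$ and $p\ge4$, observed that it fails for $p<2$, and left $2<p<4$ open. For completely positive $\Psi$ there are recent additivity results [6, 11, 13], and we claim no novelty in that case.

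### Method

Our setup loosely resembles the reduction that Zeng, Liu and Ratnavelu [12] used for a different problem, the Tang–Zhang conjecture. They read squared singular values as the eigenvalues of a product of two Gram matrices with a common diagonal. The off-diagonal entries are left free, and the scalar model is parametrized by the ratio of its eigenvalues.

We work with a product of two block matrices whose diagonal blocks stay fixed while an off-diagonal parameter $u$ varies. The key step is to let $u$ be negative or complex. We compare the zeros of the characteristic polynomials for $T$ and $t$, and one contour integral turns that comparison into the norm inequality.

The use of nonreal zeros of a determinant is inspired by [7]. Log-determinant representations were used for this problem in [6, 11]. The signature count in Lemma 3 is the classical Krein signature argument.

## 2. Reductions

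It suffices to treat $1<p<2$. The cases $p=1,2$ then follow by continuity.

For $p\ge2$, let $p'$ be the conjugate exponent. Choose $X$ with $\|X\|_{p'}=1$ and $\operatorname{Tr}X^*T=\|T\|_p$. Let $e$ be any real $2\times2$ matrix with $e_{ij}\ge\|T_{ij}\|_p$. Hölder's inequality, used twice, and the theorem for $p'$ give
$$
\|T\|_p\le\sum_{i,j}\|X_{ij}\|_{p'}\,e_{ij}
\le\big\|(\|X_{ij}\|_{p'})_{i,j}\big\|_{p'}\,\|e\|_p\le\|e\|_p. \tag{1}
$$

In Sections 3–7 we fix $1<p<2$ and put
$$
s=p/2,\qquad r=1-s,\qquad \sigma=\sin\pi s,\qquad \gamma=\cos\pi s .
$$
Thus $0<r<s<1$, $\sigma>0$ and $\gamma<0$.

After padding with zeros, all blocks are $n\times n$. By perturbing their singular values and using continuity, we may assume that:

- all four blocks are invertible;
- $A\oplus D$ has $2n$ distinct singular values, and so does $B\oplus C$;
- $a\ne d$, $b\ne c$ and $ad\ne bc$.

These assumptions then also hold for $t$, with $n=1$, and for the column-swapped matrix
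$$
T^\sharp=\begin{pmatrix}B&A\\ D&C\end{pmatrix}.
$$
For a quantity $X_T$ defined from $T$, we write $\delta X=X_T-X_t$.

## 3. A matrix pencil and its zeros

Put $Y=AC^*+BD^*$ and
$$
M(u)=\begin{pmatrix}A&uB\\ C&D\end{pmatrix}\begin{pmatrix}A^*&uC^*\\ B^*&D^*\end{pmatrix}
=\begin{pmatrix}AA^*+uBB^*&uY\\ Y^*&DD^*+uCC^*\end{pmatrix}.
$$
For $\theta>0$, conjugation by $\operatorname{diag}(I,\theta I)$ turns $M(\theta^2)$ into $T_\theta T_\theta^*$, where
$$
T_\theta=\begin{pmatrix}A&\theta B\\ \theta C&D\end{pmatrix}.
$$
So $M(u)$ has nonnegative spectrum for $u\ge0$. The coefficients of its characteristic polynomial are therefore real polynomials in $u$.

Let $\lambda_j(u)$ be the eigenvalues of $M(u)$. Eigenvalues and zeros are always counted with algebraic multiplicity. For real $u$ and $\mu>0$, let $k_\mu(u)$ be the number of real eigenvalues greater than $\mu$, and set
$$
F(u)=\sum_{\lambda_j(u)\in(0,\infty)}\lambda_j(u)^s=\int_0^\infty k_\mu(u)\,d(\mu^s).
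$$
Then $F(0)=a^p+d^p$ and $F(1)=\|T\|_p^p$. Thus $\delta F(0)=0$, and **our goal is to prove $\delta F(1)\ge0$.**

The polynomial $P_\mu(u)=\det(I-M(u)/\mu)$ has degree $2n$ in $u$. For $\zeta\in\mathbb C$, define a probability measure $\omega_\zeta$ on $\mathbb R$ as follows. If $\zeta$ is real, it is the point mass at $\zeta$. Otherwise it has density $|\operatorname{Im}\zeta|/(\pi|u-\zeta|^2)$. Set
$$
\eta=\int_0^\infty\sum_{P_\mu(\zeta)=0}\omega_\zeta\;d(\mu^s).
$$
This positive measure is locally finite. Indeed, for large $\mu$ every zero satisfies $|\zeta|\ge\text{const}\cdot\mu$. So $\omega_\zeta$ gives mass $O(1/\mu)$ to a fixed bounded interval, and this is integrable because $s<1$.

Put
$$
u_0=-\frac{(a-d)^2}{(b+c)^2}<0,\qquad u_1=\frac{ad}{bc}>0 .
$$

**Lemma 3.**

1. *If $u_1<u<v$, then $\delta\eta((u,v))\ge\delta F(v)-\delta F(u)$.*
2. *The measure $\delta\eta$ is nonnegative on $(-\infty,u_0)$.*
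3. *If $u<u_0$, then $\delta\eta((u,0))\ge-F_T(u)$.*

*Proof.* We compute $\eta_t$ on these intervals and bound $\eta_T$ from below. Finitely many values of $\mu$ may be ignored in each count.

*The scalar matrix.* For $t$ we have
$$
\begin{aligned}
\mu^2P_\mu(u)&=\mu^2-\mu\big(a^2+d^2+u(b^2+c^2)\big)+(ad-ubc)^2\\
&=b^2c^2u^2-\big(\mu(b^2+c^2)+2abcd\big)u+(\mu-a^2)(\mu-d^2).
\end{aligned}
$$
The discriminant in $u$ is
$$
\mu^2(b^2-c^2)^2+4\mu bc(ab+cd)(ac+bd)>0,
$$
so both zeros are real and simple. Their sum is positive. Hence there is exactly one negative zero when $\mu$ lies between $a^2$ and $d^2$, and none otherwise.

If $u<u_0$, then $a^2+d^2+u(b^2+c^2)<2(ad-ubc)$, and so $P_\mu(u)>0$. It follows that
$$
\eta_t((-\infty,u_0))=0,\qquad \eta_t((u,0))=|a^p-d^p|\quad(u<u_0). \tag{2}
$$
This proves part 2.

Since $t_\theta$ has positive entries, $\|t_\theta\|_\infty$ increases strictly with $\theta$, while $\|t_\theta\|_\infty/\theta$ decreases. For $\theta^2>u_1$, the smaller singular value of $t_\theta$ is
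$$
(bc\,\theta-ad/\theta)\cdot\theta/\|t_\theta\|_\infty,
$$
which also increases strictly. So each zero of $P_\mu$ in $(u_1,\infty)$ raises $k_\mu$ by one, and
$$
\eta_t((u,v))=F_t(v)-F_t(u)\qquad(u_1<u<v). \tag{3}
$$

*The block matrix.* We use the following fact. If a Hermitian matrix polynomial is invertible at the two ends of a real interval, then its numbers of positive eigenvalues at the ends differ by at most the number of zeros of its determinant in the interval. This holds because the change across a zero is at most the nullity there, and the nullity is at most the order of the zero.

Apply this to $\theta\mapsto T_\theta T_\theta^*-\mu I$. For $0<u<v$, it shows that $P_\mu$ has at least $k_\mu(v)-k_\mu(u)$ zeros in $(u,v)$. Integrating in $\mu$ and subtracting (3) proves part 1.

For part 3, consider the Hermitian matrix
$$
H(\tau,\mu)=\begin{pmatrix}AA^*-\tau^2BB^*-\mu I&-\tau Y\\ -\tau Y^*&\mu I-DD^*+\tau^2CC^*\end{pmatrix}.
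$$
Its determinant is $(-1)^n\det(M(-\tau^2)-\mu I)$. Let $\iota(\tau,\mu)$ be its number of positive eigenvalues. Let $n_A(\mu)$ and $n_D(\mu)$ count the eigenvalues of $AA^*$ and $DD^*$ greater than $\mu$. Then
$$
\iota(0,\mu)=n+n_A(\mu)-n_D(\mu).
$$

Fix $u=-\tau^2<0$. For large $\mu'$ we have $\iota(\tau,\mu')=n$. The fact above, applied in the second variable, gives $|\iota(\tau,\mu)-n|\le k_\mu(u)$. Applied in the first variable, it now shows that $P_\mu$ has at least
$$
|n_A(\mu)-n_D(\mu)|-k_\mu(u)
$$
zeros in $(u,0)$. Integration gives $\eta_T((u,0))\ge|a^p-d^p|-F_T(u)$. Subtracting (2) proves part 3. ∎

## 4. A holomorphic function

For $\lambda\in\mathbb C$, with $|\arg\lambda|\le\pi$, put
$$
h(\lambda)=\operatorname{Re}\,(-\lambda)^s=|\lambda|^s\cos\big(s(\pi-|\arg\lambda|)\big).
$$
This function is Hölder continuous on $\mathbb C$. We need two identities:
$$
h(\lambda)=\frac\sigma\pi\int_0^\infty\log|1-\lambda/\mu|\;d(\mu^s), \tag{4}
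$$
$$
h(-\lambda)-\gamma h(\lambda)=\sigma|\lambda|^s\sin\big(s(\pi-|\arg\lambda|)\big)\ge0. \tag{5}
$$

For $\lambda<0$, integration by parts reduces (4) to Euler's beta integral. Analytic continuation and continuity give the general case. By scaling, the integral of the absolute value of the integrand in (4) is $O(|\lambda|^s)$.

Identity (5) is the addition formula for the cosine. Its right side is $0$ for $\lambda\le0$ and $\sigma^2\lambda^s$ for $\lambda>0$.

For real $u$, define
$$
U(u)=\sum_jh(\lambda_j(u))=\frac\sigma\pi\int_0^\infty\log|P_\mu(u)|\;d(\mu^s). \tag{6}
$$
Note that $U=\gamma F$ on $[0,\infty)$.

As $|u|\to\infty$, the matrix $M(u)/u$ tends to a block triangular matrix with diagonal blocks $BB^*$ and $CC^*$. Its eigenvalues are simple and positive. So for large real $|u|$ we have $\lambda_j(u)=u\,\ell_j(1/u)$, where the $\ell_j$ are positive and real analytic near $0$, and $\sum_j\ell_j(0)^s=b^p+c^p$. Consequently, for large $|u|$,
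$$
\delta U(u)=h(u)\,g(1/u),\qquad g\text{ analytic near }0,\quad g(0)=0. \tag{7}
$$
We also obtain
$$
\lim_{u\to+\infty}\delta F(u)=0,\qquad F_T(u)=0\ \text{ for all sufficiently negative }u. \tag{8}
$$

Let $\mathbb H$ be the open upper half-plane.

**Lemma 4.** *There is a function $\Phi$, holomorphic on $\mathbb H$ and Hölder continuous on its closure in the Riemann sphere, whose boundary values are $\Phi=\delta U-i\sigma\Delta$, where $\Delta$ is real and*
$$
\Delta(v)-\Delta(u)=\delta\eta((u,v))\qquad(u<v).
$$
*Any real constant may be added to $\Delta$.*

*Proof.* The eigenvalues of a matrix, as a multiset, are locally Hölder functions of its entries [4, Chapter VIII]. So $\delta U$ is locally Hölder on $\mathbb R$. By (7), it is also Hölder at $\infty$ in the coordinate $1/u$.

Privalov's theorem [5, Chapter 5] states that a real Hölder function on the circle is the boundary real part of a function holomorphic in the disc and Hölder on the closed disc. Transferring this to $\mathbb H$ gives $\Phi$. It remains to identify $\Delta$.

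Take a real $\chi\in C_c^\infty(\mathbb R)$ and put
$$
L(u)=\frac1\pi\int_{\mathbb R}\frac{\chi'(y)}{y-u}\,dy\qquad(u\in\mathbb H).
$$
Then $L$ extends continuously to $\mathbb R$, where $\operatorname{Im}L=\chi'$, and $L(u)=O(|u|^{-2})$. Let $f$ be a constant, or $\Phi$, or $\log(u-\zeta)$ with $\operatorname{Im}\zeta\le0$. Cauchy's theorem gives $\int_{\mathbb R}fL=0$, and hence
$$
\int_{\mathbb R}\operatorname{Re}f\,\operatorname{Re}L=\int_{\mathbb R}(\operatorname{Im}f)\,\chi'. \tag{9}
$$
For the logarithm, this reads
$$
\int_{\mathbb R}\log|u-\zeta|\,\operatorname{Re}L(u)\,du=\pi\int\chi\,d\omega_\zeta .
$$
Both sides are unchanged when $\zeta$ is conjugated, so the formula holds for all $\zeta\in\mathbb C$.

Now factor $P_\mu$ and use (6). We get $\int U\operatorname{Re}L=\sigma\int\chi\,d\eta$. Fubini's theorem applies because $(1+|u|)^s|L(u)|$ is integrable. Comparing with (9) for $f=\Phi$ yields
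$$
-\int\Delta\,\chi'=\int\chi\,d(\delta\eta).
$$
So the continuous function $\Delta$ has distributional derivative $\delta\eta$, as claimed. ∎

## 5. Normalizing the scalar eigenvalues

Introduce the variable
$$
z=z(u)=\frac{a^2+d^2+u(b^2+c^2)}{ad-ubc}.
$$
This real Möbius map has positive determinant, so it preserves $\mathbb H$. Put
$$
z_+=\frac ad+\frac da>2,\qquad z_-=-\frac bc-\frac cb<-2,\qquad z_*=z(1).
$$
The following intervals correspond, in increasing order:

| $u$ | $(u_1,+\infty)$ | $(-\infty,u_0)$ | $(u_0,0)$ | $(0,u_1)$ |
|---|---|---|---|---|
| $z$ | $(-\infty,z_-)$ | $(z_-,2)$ | $(2,z_+)$ | $(z_+,+\infty)$ |

Thus $z_*>z_+$ if $ad>bc$, and $z_*<z_-$ if $ad<bc$. From now on $u=u(z)$. Set
$$
\beta(z)=\frac1{ad-ubc}=\frac{z-z_-}{ad\,(z_+-z_-)},\qquad m(z)=\beta(z)M(u).
$$
For the scalar matrix $t$, the matrix $m(z)$ has trace $z$ and determinant $1$. Its eigenvalues are therefore $e^{\pm x}$, where $z=2\cosh x$.

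For real $z$, let $m_j(z)$ be the eigenvalues of $m(z)$, and define
$$
V(z)=\delta\sum_jh(m_j(z)),\qquad W(z)=\delta\sum_jh(-m_j(z)).
$$
For $z<z_-$, all $m_j$ are nonpositive, for both $T$ and $t$. For $z_-<z<-2$, we have $\beta>0$ and the scalar eigenvalues are negative. So (5) gives
$$
W-\gamma V=0\ \text{ on }(-\infty,z_-),\qquad
W-\gamma V\ge\sigma^2\beta^sF_T(u)\ge0\ \text{ on }(z_-,-2). \tag{10}
$$

Next, define
$$
\Gamma(z)=\begin{cases}\Delta(u)-\delta F(u),&z<z_-,\\ \Delta(u),&z\ge z_-.\end{cases}
$$
By Lemmas 3 and 4 and by (8), the function $\Gamma$ is continuous, and
$$
\Gamma\text{ is nondecreasing on }(-\infty,2], \tag{11}
$$
$$
\Gamma(z)\le\Gamma(z_+)+F_T(u)\quad(z_-<z<2),\qquad \Gamma(z_-)\le\Gamma(z_+). \tag{12}
$$

Finally, put $G(z)=\beta(z)^s\,\Phi(u(z))$ on $\mathbb H$. We use the principal power and take boundary values from above. On the real line,
$$
G=V-i\sigma\beta^s\,\Gamma. \tag{13}
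$$
For $z>z_-$, this holds because $V=\beta^s\delta U$. For $z<z_-$, it follows from
$$
\beta^s=e^{i\pi s}|\beta|^s,\qquad V=|\beta|^s\delta F,\qquad \Phi=e^{-i\pi s}\delta F-i\sigma\Gamma .
$$

## 6. The multiplier

The map $z=2\cosh x$ sends the half-strip $\{\operatorname{Re}x>0,\ 0<\operatorname{Im}x<\pi\}$ conformally onto $\mathbb H$. Write $|z_*|=2\cosh\Lambda$ with $\Lambda>0$, and define
$$
\kappa=\operatorname{sgn}(z_*)\frac{\sinh s\Lambda}{\sinh r\Lambda},\qquad
S(z)=\sinh sx-\kappa\sinh rx,
$$
$$
q(z)=\frac1{(z-z_*)(z-z_+)(z-z_-)} .
$$

We use three elementary facts:

- $\sinh s\xi/\sinh r\xi$ increases strictly from $s/r$ on $\xi>0$. In particular, $|\kappa|>s/r>1$.
- $\cosh s\xi/\cosh r\xi$ increases strictly from $1$ to $\infty$ on $\xi>0$.
- $0<\sin sy/\sin ry<s/r$ for $0<y<\pi$.

They hold because $v\coth v$ and $v\tanh v$ increase on $(0,\infty)$, and $(\sin v)/v$ decreases on $(0,\pi)$.

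The boundary values of $S$ are as follows.

- For $z>2$, $S(z)$ is real and has the sign of $z-z_*$.
- For $z=2\cos y$ with $0<y<\pi$, we have $S(z)=i(\sin sy-\kappa\sin ry)$.
- For $z=-2\cosh\xi$ with $\xi>0$, we have $S(z)=\gamma R(z)+i\sigma J(z)$, where
$$
R=\sinh s\xi+\kappa\sinh r\xi,\qquad J=\cosh s\xi-\kappa\cosh r\xi .
$$

Note that
$$
R+J=e^{-r\xi}(e^{\xi}-\kappa),\qquad R-J=\kappa e^{r\xi}-e^{-s\xi}. \tag{14}
$$

By (13), on the real line
$$
\operatorname{Re}(GSq)=V\,(\operatorname{Re}S)\,q+E,\qquad E:=\sigma\,\Gamma\,\operatorname{Im}(\beta^sS)\,q. \tag{15}
$$
Explicitly,
$$
E=\begin{cases}
\sigma^2\gamma\,|\beta|^s\,\Gamma\,(R+J)\,q,&z<z_-,\\
\sigma^2\beta^s\,\Gamma\,J\,q,&z_-<z<-2,\\
\sigma\beta^s\,\Gamma\,(\sin sy-\kappa\sin ry)\,q,&-2<z<2,\\
0,&z>2.
\end{cases}
$$

**Lemma 5.** *The additive constant in $\Delta$ can be chosen so that $\Gamma(z_+)\ge0$, so that $\Gamma(z_*)=0$ if $z_*<0$, and so that, away from the poles of $q$,*
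$$
E\le(W-\gamma V)\,R\,q\ \text{ on }(-\infty,-2),\qquad E\le0\ \text{ on }(-2,\infty). \tag{16}
$$

*Proof.* **Case 1: $z_*<z_-$, so $\kappa<0$.** Choose the constant so that $\Gamma(z_*)=0$. By (11) and (12), $\Gamma\ge0$ on $[z_*,2]$ and $\Gamma(z_+)\ge0$.

On $(-\infty,z_-)$, the function $q$ has the sign of $z-z_*$, so $\Gamma q\ge0$. Also $R+J>0$ and $\gamma<0$. Hence $E\le0$ there.

On $(z_-,2)$ we have $q<0$ and $\Gamma\ge0$. Both $J$ and $\sin sy-\kappa\sin ry$ are positive, so again $E\le0$.

On $(z_-,-2)$ we have $\xi<\Lambda$, so $R<0$ and $Rq>0$. Now (10) gives (16).

**Case 2: $z_*>z_+$, so $\kappa>s/r$.** Here $q<0$ on $(-\infty,z_-)$ and $q>0$ on $(z_-,2)$. Also $R>0$, and $R>J$ by (14).

There are points $z_1,z_2<-2$ such that, on $(-\infty,-2)$, the function $R+J$ has the sign of $z_1-z$ and $J$ has the sign of $z_2-z$. Since $R>0$, we have $z_2<z_1$. Let $z_0$ be the median of $z_2,z_-,z_1$. For each of the three possible positions of $z_-$,

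- $R+J$ has the sign of $z_0-z$ on $(-\infty,z_-)$;
- $J$ has the sign of $z_0-z$ on $(z_-,-2)$.

Choose the constant so that
$$
\min\{\Gamma(z_0),\Gamma(z_+)\}=0 .
$$
Then $\Gamma(z_+)\ge0$, and $\Gamma\ge0$ on $[z_0,2]$. We check (16) on each interval.

*For $z<z_-$.* By (11) and (12), we have $\Gamma(z_0)=0$ if $z_0\le z_-$, and $\Gamma(z_-)\le0$ if $z_0>z_-$. In both cases $(z-z_0)\Gamma(z)\ge0$. So $\Gamma\,(R+J)\le0$. Since $\gamma q>0$, we get $E\le0$, which is (16) by (10).

*For $z_-<z<-2$ with $z\ge z_0$.* Here $\Gamma\ge0\ge J$, so $E\le0\le(W-\gamma V)Rq$.

*For $z_-<z<z_0$.* By (11) and (12),
$$
\Gamma(z)\le\min\{\Gamma(z_0),\ \Gamma(z_+)+F_T(u)\}\le F_T(u).
$$
Since $0<J<R$ here, (10) gives
$$
E\le\sigma^2\beta^sF_T(u)\,Rq\le(W-\gamma V)Rq .
$$

*For $-2<z<2$.* Here $\Gamma\ge0$, $q>0$ and $\sin sy-\kappa\sin ry<0$. So $E\le0$. ∎

## 7. Proof of Theorem 1

Normalize $\Delta$ as in Lemma 5. The function $GSq$ is holomorphic on $\mathbb H$, and it is continuous up to $\mathbb R$ except at $z_-,z_+,z_*$. Its behaviour at infinity and at these points is as follows.

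- At infinity it is $O(|z|^{2s-3})$, and $2s-3<-1$.
- At $z_-$ it is $O(|z-z_-|^{s-1})$, and $s-1>-1$.
- Near $\zeta\in\{z_+,z_*\}$ it equals $\rho_\zeta/(z-\zeta)+O(|z-\zeta|^{\varepsilon-1})$ for some constant $\rho_\zeta$ and some $\varepsilon>0$, by Hölder continuity.

Cauchy's theorem, on a large half-disc indented at these three points, gives
$$
\mathrm{p.v.}\!\int_{\mathbb R}GSq\,dz=i\pi\rho_{z_+}+i\pi\rho_{z_*}. \tag{17}
$$

The point $z_+$ corresponds to $u=0$, so $V(z_+)=0$. By (13),
$$
i\pi\rho_{z_+}=\frac{\pi\sigma\,\beta(z_+)^s\,\Gamma(z_+)}{z_+-z_-}\cdot\frac{S(z_+)}{z_+-z_*}\ \ge0 .
$$

If $z_*>0$, then $S(z_*)=0$, so $\rho_{z_*}=0$. If $z_*<0$, then $R(z_*)=0$ and $\Gamma(z_*)=0$. In that case
$$
S(z_*)=i\sigma J(z_*),\qquad G(z_*)=|\beta(z_*)|^s\,\delta F(1).
$$
In both cases $i\pi\rho_{z_*}=-K\,\delta F(1)$, where $K=0$ if $z_*>0$, and
$$
K=\frac{\pi\sigma\,|\beta(z_*)|^s\,J(z_*)}{(z_*-z_+)(z_*-z_-)}>0\qquad\text{if }z_*<0 .
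$$

Take real parts in (17), and use (15) and (16). Recall that $\operatorname{Re}S$ equals $\gamma R$ on $(-\infty,-2)$, vanishes on $(-2,2)$, and equals $S$ on $(2,\infty)$. We obtain
$$
-K\,\delta F(1)\le I_-+I_+,\qquad
I_-=\int_{-\infty}^{-2}WRq\,dz,\qquad I_+=\int_2^\infty VSq\,dz . \tag{18}
$$
The integral $I_+$ converges absolutely. Indeed, its integrand is $O(z^{2s-3})$ at infinity, $V$ is Hölder and vanishes at $z_+$, and $S$ vanishes at $z_*$ when $z_*>0$. The symmetry below shows that $I_-$ converges absolutely as well.

Now apply the same construction to $T^\sharp$, and mark its quantities with $\sharp$. The matrix $uM^\sharp(1/u)$ is similar to $M(u)$ by conjugation with $\operatorname{diag}(I,uI)$. Also $z^\sharp(1/u)=-z(u)$. Hence $m^\sharp(-z)$ is similar to $-m(z)$, and
$$
z_\pm^\sharp=-z_\mp,\qquad z_*^\sharp=-z_*,\qquad \kappa^\sharp=-\kappa .
$$
It follows that, for $z<-2$,
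$$
V^\sharp(-z)=W(z),\qquad S^\sharp(-z)=R(z),\qquad q^\sharp(-z)=-q(z).
$$
Therefore $I_+^\sharp=-I_-$. Since $(T^\sharp)^\sharp=T$, we also have $I_-^\sharp=-I_+$.

Swapping columns preserves singular values, so $\delta F^\sharp(1)=\delta F(1)$. Adding (18) for $T$ and for $T^\sharp$ gives
$$
(K+K^\sharp)\,\delta F(1)\ge0 .
$$
Exactly one of $z_*$ and $z_*^\sharp$ is negative, so $K+K^\sharp>0$. Hence
$$
\|T\|_p^p-\|t\|_p^p=\delta F(1)\ge0 .
$$
Together with Section 2, this proves Theorem 1. ∎

## 8. Proof of Corollary 2

The argument is that of King and Koldan, with (1) in place of their inequality for $p\ge4$.

We use the following decomposition from [9, Section 3], which rests on a theorem of Gorini and Sudarshan. Every positive trace-preserving qubit map $\Psi$ is a convex combination of positive trace-preserving maps $\Psi_i$ with $\nu_p(\Psi_i)\le\nu_p(\Psi)$ for all $p$. Up to unitary conjugations of input and output, each $\Psi_i$ has the form
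$$
\begin{pmatrix}x&y\\ y'&x'\end{pmatrix}\longmapsto
\begin{pmatrix}c_{11}x+c_{12}x'&\alpha y+\alpha'y'\\ \alpha y'+\alpha'y&c_{21}x+c_{22}x'\end{pmatrix},
\qquad c_{jk}\ge0,\quad \alpha,\alpha'\in\mathbb R .
$$

For a density matrix $\rho$, write
$$
(\mathrm{id}\otimes\Omega)(\rho)=\begin{pmatrix}X&Z\\ Z^*&X'\end{pmatrix}\ge0,
\qquad x=\|X\|_p,\quad x'=\|X'\|_p .
$$
Positivity gives $\|Z\|_p\le\sqrt{xx'}$. The diagonal blocks of $\rho$ are positive with total trace one, so $x+x'\le\nu_p(\Omega)$. By (1) and the triangle inequality,
$$
\|(\Psi_i\otimes\Omega)(\rho)\|_p\le
\left\|\begin{pmatrix}c_{11}x+c_{12}x'&(|\alpha|+|\alpha'|)\sqrt{xx'}\\ (|\alpha|+|\alpha'|)\sqrt{xx'}&c_{21}x+c_{22}x'\end{pmatrix}\right\|_p .
$$
The matrix on the right is unitarily equivalent to $\Psi_i(\psi\psi^*)$, where $\psi=(\sqrt x,\ \epsilon\sqrt{x'})^{\mathsf T}$, with $\epsilon=1$ if $\alpha\alpha'\ge0$ and $\epsilon=\sqrt{-1}$ otherwise. Its norm is therefore at most
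$$
\nu_p(\Psi_i)(x+x')\le\nu_p(\Psi)\,\nu_p(\Omega).
$$
Convexity gives $\nu_p(\Psi\otimes\Omega)\le\nu_p(\Psi)\nu_p(\Omega)$. Product states give the reverse inequality. ∎
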